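\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Complete translating graphs by the maximum principle]
{Complete translating graphs by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shahriyari's theorem on complete translating graphs in $\Real^3$. The domain of such a graph is never bounded: it is a plane, a half-plane or a strip, and the graph is asymptotic to the vertical plane over each boundary line. The proof rests on two pointwise identities and the Omori--Yau maximum principle. It uses no stability theory, quoted curvature estimate or compactness theorem for surfaces. Along the way we recover the convexity theorem of Spruck and Xiao.
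\end{abstract}

\maketitle

\section{Introduction}

A family of surfaces in $\Real^3$ is a mean curvature flow if its normal velocity equals its mean curvature vector. Solutions that move by translation are models for type-II singularities; in the mean convex case this is a theorem of Huisken and Sinestrari \cite{HS}. The graph $\Sigma$ of a smooth function $u$ on a connected open set $\Omega\subset\Real^2$ translates vertically with speed $C\neq0$ when
\begin{equation}\label{te}
\Div\left(\frac{Du}{W}\right)=\frac{C}{W},\qquad W=\sqrt{1+|Du|^2}.
\end{equation}
After a reflection and a dilation we have $C=1$, and we then call $\Sigma$ a \emph{translating graph}. It is \emph{complete} if its induced metric is complete. We do not assume that $\Sigma$ is closed in $\Real^3$, or that $\partial\Omega$ has any regularity.

Shahriyari \cite{Sh} showed that a complete translating graph cannot have a bounded domain, that the domain is a plane, a half-plane or a strip, and that the graph approaches vertical planes at the boundary. Her proof shows that $\Sigma$ is a stable minimal surface for a conformal metric, applies Schoen's curvature estimate \cite{Sc}, and studies limits of translates of $\Sigma$. The later treatments by Zhou \cite{Zh} and by Hoffman, Ilmanen, Mart\'in and White \cite{HIMW} also rest on curvature estimates and compactness. So does the proof by Spruck and Xiao \cite{SX} that $\Sigma$ is convex, even in the simplified form of \cite[Section 6]{Notes}. Chini and M\o ller \cite{CM} need only a maximum principle, but they assume properness and determine just the convex hull of the projection. Half-planes are now known not to occur \cite{Wa,SX,HIMW}; that is a separate result, which we do not reprove.

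Here we prove Shahriyari's results, Theorems \ref{bounded} and \ref{main} below, by direct computation. First we show that the Omori--Yau maximum principle holds on $\Sigma$, which already excludes bounded domains. Next we apply this principle once to get $|A|\le H$, where $A$ is the shape operator and $H$ the mean curvature. This inequality forces the geodesics of $\Sigma$ to straighten near $\partial\Omega$, and the classification follows. Besides the Gauss and Codazzi equations and the Hopf--Rinow theorem, we quote only the classical Theorem \ref{OY}. Schauder estimates enter only in the last paragraph, to improve the asymptotics from $C^2$ to $C^\infty$.

\section{Maximum principle on translating graphs}

Chern \cite{Ch} observed that the metric $g$ of a minimal graph with upward unit normal $\nu$ becomes flat when multiplied by $(1+\nu_3)^2$. Al\'ias and Mero\~no \cite{AM} used this to obtain the Omori--Yau principle on complete minimal surfaces whose Gauss image lies in a spherical cap. In this section we adapt their argument to translating graphs. Chern's identity acquires an error term, which we absorb by doubling the exponent.

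Let $g$, $\nabla$, $\Div$ and $\Delta$ denote the metric, connection, divergence and Laplacian of a translating graph $\Sigma$. Put $\nu=(-Du,1)/W$, $A=-d\nu$, $H=\tr A$ and $K=\det A$, so that $|A|^2=H^2-2K$. Equation \eqref{te} says that
\[
H=\langle\nu,e_3\rangle=1/W\in(0,1].
\]
Let $T=e_3-H\nu$ be the tangential part of $e_3$. Since $e_3$ is a constant unit vector,
\begin{equation}\label{basic}
|T|^2=1-H^2,\qquad \nabla_XT=HAX,\qquad \nabla H=-AT.
\end{equation}
We use the Codazzi equation in the form $\Div A=\nabla H$.

\begin{lem}\label{chern}
The function $\varphi=\log(1+H)$ satisfies
\[
|\nabla\varphi|\le|A||T|,\qquad \Delta\varphi\le K+|A||T|^2 .
\]
\end{lem}

\begin{proof}
The first inequality follows from \eqref{basic}. Let $m=\langle AT,T\rangle$. By \eqref{basic}, the Codazzi equation and the relation $A^2=HA-KI$,
\[
\Delta H=-\Div(AT)=m-H(H^2-2K),\qquad |\nabla H|^2=Hm-K(1-H^2).
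\]
Therefore
\[
\Delta\varphi=\frac{(1+H)\Delta H-|\nabla H|^2}{(1+H)^2}
=K+\frac{m}{(1+H)^2}-\frac{H^3}{1+H},
\]
and $|m|\le|A||T|^2$.
\end{proof}

\begin{thm}[Omori \cite{Om}, Yau \cite{Ya}]\label{OY}
Let $M$ be a complete Riemannian surface whose Gauss curvature is bounded below, and let $f\in C^2(M)$ be bounded above. Then there are points $p_k\in M$ with
\begin{equation}\label{oy}
f(p_k)\to\sup_M f,\qquad |\nabla f|(p_k)\to0,\qquad \limsup_{k\to\infty}\Delta f(p_k)\le0 .
\end{equation}
\end{thm}

\begin{prop}\label{mp}
If $\Sigma$ is a complete translating graph, then every $f\in C^2(\Sigma)$ that is bounded above admits a sequence satisfying \eqref{oy}.
\end{prop}

\begin{proof}
The metric $\tilde g=(1+H)^4g=e^{4\varphi}g$ satisfies $g\le\tilde g\le16g$, so it is complete. By Lemma \ref{chern}, its curvature $\tilde K$ satisfies
\[
e^{4\varphi}\tilde K=K-2\Delta\varphi\ge-K-2|A|\ge\tfrac12|A|^2-\tfrac12-2|A|\ge-\tfrac52 .
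\]
Thus Theorem \ref{OY} applies to $\tilde g$. In dimension two we have $\Delta f=e^{4\varphi}\tilde\Delta f$ and $|\nabla f|=e^{2\varphi}|\tilde\nabla f|_{\tilde g}$, so the same sequence works for $g$.
\end{proof}

\section{Curvature estimate}

Spruck and Xiao \cite{SX} proved that $K\ge0$ by applying the Omori--Yau principle to a ratio of curvatures, after first bounding $|A|$, and then passing to a limit surface. In this section we obtain their inequality without the preliminary bound or the limit. As in the proof of Bernstein's theorem in \cite{AM}, we divide the ratio by a power of $1+\nu_3$ and finish with an argument of Cheng and Yau \cite{CY}. The additional ingredient is the identity \eqref{key}.

On the open set $U=\{K<0\}$ the principal curvatures $\kappa_1>0>\kappa_2$ are smooth. Let $\tau_1,\tau_2$ be a corresponding local orthonormal frame. Define the reflection $R$ by $R\tau_1=\tau_1$ and $R\tau_2=-\tau_2$, and put
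\[
h=\log\frac{\kappa_1-\kappa_2}{H}>0 .
\]
Then
\begin{equation}\label{AK}
A=\tfrac12H(I+e^hR),\qquad 2K=-H^2e^h\sinh h .
\end{equation}
In particular $|A|\le e^h$ and $-K\ge H^2\sinh^2h$ on $U$.

\begin{lem}\label{identity}
On $U$ we have
\begin{equation}\label{key}
\Delta h=|T|^2\sinh^2h+e^{-h}\langle\nabla h,RT\rangle .
\end{equation}
\end{lem}

\begin{proof}
Write $\nabla_{\tau_1}\tau_1=\alpha\tau_2$ and $\nabla_{\tau_2}\tau_2=\beta\tau_1$, and let $Z=\beta\tau_1+\alpha\tau_2$. The structure equation of the frame is $\Div Z=K$. Since $R=2\tau_1\otimes\tau_1-I$ and $\Div\tau_1=-\beta$, we also have $\Div R=-2RZ$. By \eqref{AK}, the Codazzi equation becomes
\[
\nabla H=\Div(He^hR)=He^hR\,(\nabla\log H+\nabla h-2Z).
\]
We solve for $Z$ and insert $\nabla\log H=-\frac12(I+e^hR)T$. As $R^2=I$, the result is
\begin{equation}\label{Z}
2Z=\nabla h+(I-e^{-h}R)\nabla\log H=\nabla h-(\sinh h)RT .
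\end{equation}
From \eqref{basic} and \eqref{Z},
\[
\Div(RT)=-2\langle Z,RT\rangle+H\tr(RA)
=-\langle\nabla h,RT\rangle+|T|^2\sinh h+H^2e^h .
\]
Hence the divergence of \eqref{Z} is
\[
2K=\Delta h-(\cosh h-\sinh h)\langle\nabla h,RT\rangle-|T|^2\sinh^2h-H^2e^h\sinh h .
\]
The last term equals $2K$ by \eqref{AK}, and \eqref{key} follows.
\end{proof}

The positive term in \eqref{key} degenerates where $T=0$. There $H=1$, and subtracting a small multiple of $\varphi$ from $h$ makes up for the loss.

\begin{thm}[Spruck--Xiao]\label{convex}
A complete translating graph satisfies $K\ge0$. Equivalently, $|A|\le H$.
\end{thm}

\begin{proof}
Suppose that $p_0\in U$. Set
\[
\delta=\tfrac12h(p_0),\qquad c=\tfrac14(1-e^{-2\delta})^2,\qquad \eps=c/3,\qquad F=h-\eps\varphi .
\]
Since $\eps<\delta$ and $0<\varphi<1$, we have $F<h$ and $F(p_0)>\delta$. On the set $V=\{F>\delta\}\subset U$ we have $\sinh^2h\ge ce^{2h}$ and $|A|\le e^{2h}$. By Lemma \ref{chern}, $|T||\nabla h|\le|\nabla F|+\eps|A||T|^2$. Lemmas \ref{chern} and \ref{identity} therefore give, on $V$,
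\begin{equation}\label{F}
\begin{aligned}
\Delta F+|\nabla F|&\ge|T|^2\bigl(\sinh^2h-2\eps|A|\bigr)-\eps K\\
&\ge\bigl((c-2\eps)|T|^2+\eps cH^2\bigr)e^{2h}\ \ge\ \eps c\,e^{2F}.
\end{aligned}
\end{equation}
The last step uses $c-2\eps=\eps\ge\eps c$ and $|T|^2+H^2=1$.

Choose a smooth nondecreasing function $\chi$ that is constant for $t\le\delta/2$ and equals $-e^{-t}$ for $t\ge\delta$. Let $f=\chi(F)$ on $U$ and $f=\chi(0)$ elsewhere. Then $f$ is smooth on $\Sigma$, because it is constant outside the closed subset $\{4K\le(1-e^{\delta})H^2\}=\{h\ge\delta/2\}$ of $\Sigma$, which lies in $U$. Also $\chi(\delta)<\sup f\le0$, so the points $p_k$ of Proposition \ref{mp} lie in $V$ for large $k$. On $V$ we have $f=-e^{-F}$, and \eqref{F} reads
\[
e^{-F}\bigl(\Delta f+|\nabla f|\bigr)+|\nabla f|^2\ge\eps c .
\]
Since $0<e^{-F}<1$, this contradicts \eqref{oy}.
\end{proof}

Up to this point we have used only completeness and $H=\langle\nu,e_3\rangle>0$. The proof therefore also covers complete immersed translating surfaces with $H>0$, which is the setting of \cite{SX}.

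\section{Classification of complete translating graphs}

In this section we prove Shahriyari's results. The first needs only Proposition \ref{mp}. Its proof is the usual one for properly immersed surfaces (compare \cite{CM}), which that proposition makes available without properness.

\begin{thm}\label{bounded}
The domain of a complete translating graph in $\Real^3$ is unbounded.
\end{thm}

\begin{proof}
For $i=1,2$ we have $\Delta x_i=H\nu_i=-\langle T,\nabla x_i\rangle$ and $|\nabla x_i|^2=1-\nu_i^2$. So $f=x_1^2+x_2^2$ satisfies
\[
\Delta f+\langle T,\nabla f\rangle=2(2-\nu_1^2-\nu_2^2)\ge2 .
\]
Since $|T|\le1$, no sequence satisfies \eqref{oy}. By Proposition \ref{mp}, $f$ is unbounded.
\end{proof}

From now on $\Sigma$ is a complete translating graph, and we also regard $\nu$ and $H$ as functions on $\Omega$. Over strips, the bound on $H$ in the next lemma and the inequality $|\nabla H|\le H$ used after it appear in \cite[Section 5]{SX}.

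\begin{lem}\label{lip}
On $\Omega$ we have $|D_v\nu|\le|v|$ for all $v\in\Real^2$, and $H\le\dist(\,\cdot\,,\partial\Omega)$.
\end{lem}

\begin{proof}
The tangent vector of $\Sigma$ over $v$ has length at most $|v|/H$, so the first claim follows from $|A|\le H$. Let $q$ be a point of $\partial\Omega$ nearest to $x\in\Omega$. The function $H=\nu_3$ is $1$-Lipschitz on the segment $[x,q)\subset\Omega$, so it has a limit at $q$. If this limit were positive, the curve in $\Sigma$ over $[x,q)$ would have finite length. By completeness it would end at a point of $\Sigma$ over $q$, which is impossible. So the limit is zero and $H(x)\le|x-q|$.
\end{proof}

\begin{lem}\label{line}
Every $q\in\partial\Omega$ lies on a line $q+\Real v\subset\partial\Omega$. Moreover, there are points $q_n\in\Omega$ with $q_n\to q$ and $\langle\nu(q_n),v\rangle\to0$.
\end{lem}

\begin{proof}
Take $q_n\in\Omega$ converging to $q$, and horizontal unit vectors $v_n\perp\nu(q_n)$. We may assume that $v_n\to v$, so that $\langle\nu(q_n),v\rangle\to0$. Let $\gamma_n:\Real\to\Sigma$ be the geodesic that starts over $q_n$ with velocity $v_n$. By \eqref{basic} and Theorem \ref{convex}, $|\nabla H|\le|A|\le H$. Hence the acceleration of $\gamma_n$ in $\Real^3$ satisfies
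\[
|\gamma_n''(s)|\le H(\gamma_n(s))\le e^{|s|}H(q_n),
\]
and $H(q_n)\to0$ by Lemma \ref{lip}. For each $s$, the projection of $\gamma_n(s)$ to $\Real^2$ therefore converges to $q+sv$, so this point lies in $\overline\Omega$. It does not lie in $\Omega$, since $H$ is continuous and positive there while $H(\gamma_n(s))\to0$.
\end{proof}

\begin{thm}\label{main}
Let $\Sigma$ be a complete translating graph over $\Omega$. Then $\Omega$ is the plane, a half-plane or a strip, and $\Sigma$ is asymptotic to the vertical plane over each line in $\partial\Omega$.

More precisely, given such a line, choose coordinates in which it is $\{x_1=0\}$ and $\Omega=\{0<x_1<b\}$ with $b\le\infty$. Let $a=\frac12\min\{1,b\}$. Then $u\to+\infty$ as $x_1\to0$, and $\Sigma\cap\{x_1<a\}$ is a graph $x_1=w(x_2,x_3)$ over $\{x_3>u(a,x_2)\}$. The function $w$ and all its derivatives tend to zero as $x_3\to+\infty$. These limits are locally uniform in $x_2$.
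\end{thm}

\begin{proof}
By Lemma \ref{line}, $\partial\Omega$ is a union of lines. Being connected, $\Omega$ lies on one side of each of them, and so does $\overline\Omega$. Thus no two of the lines cross. There cannot be three parallel ones either, since the middle one would separate the other two. So $\partial\Omega$ consists of at most two parallel lines. As $\Omega$ is a component of $\Real^2\setminus\partial\Omega$, it is the plane, a half-plane or a strip.

Now take coordinates as in the statement. Since $\Omega$ is convex, Lemma \ref{lip} shows that $\nu$ extends to a $1$-Lipschitz map on $\overline\Omega$. On $\{x_1=0\}$ the extension is orthogonal to $e_3$ by Lemma \ref{lip}, and to $e_2$ by Lemma \ref{line}. By continuity it equals $\sigma e_1$ there, for a fixed sign $\sigma$. For $0<x_1\le a$ it follows that
\begin{equation}\label{near}
|\nu-\sigma e_1|\le x_1,\qquad H\le x_1,\qquad
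-\sigma\,\frac{\partial u}{\partial x_1}=\frac{\sigma\nu_1}{H}\ge\frac1{2x_1}.
\end{equation}
Integrating, we find that $\sigma u\to+\infty$ as $x_1\to0$, locally uniformly in $x_2$. Because $K\ge0$ and $H>0$, the function $u$ is convex and lies above an affine function. Hence $\sigma=1$.

By \eqref{near}, the map $x_1\mapsto u(x_1,x_2)$ is a diffeomorphism of $(0,a)$ onto $(u(a,x_2),\infty)$. Its inverse is the required function $w$. As $u$ is bounded on compact subsets of $\Omega$, we have $w\to0$ as $x_3\to+\infty$, locally uniformly in $x_2$. Since $(1+|Dw|^2)^{1/2}=1/\nu_1\le2$, the inequalities \eqref{near} and $|A|\le H$ give
\[
|Dw|\le\frac{|\nu-e_1|}{\nu_1}\le2w,\qquad |D^2w|\le\frac{|A|}{\nu_1^3}\le8w .
\]
This proves convergence in $C^2$.

Finally, in terms of $w$ the equation $H=\nu_3$ is
\[
\sum_{i,j=2}^{3}\left(\delta_{ij}-\frac{w_iw_j}{1+|Dw|^2}\right)w_{ij}+w_3=0 .
\]
By the bounds above, this is a homogeneous, uniformly elliptic linear equation for $w$ whose coefficients are bounded in $C^1$. The interior Schauder estimates \cite[Chapter 6]{GT}, iterated on unit discs, show that the higher derivatives of $w$ tend to zero as well.
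\end{proof}

\end{document}
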